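\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathsf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\eta_{\partial}}
\newcommand{\hi}{\bar{\eta}_{\partial}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}
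\title[H\"older indices at the boundary of the support]{H\"older indices at the
boundary of the support\\ for super-Brownian motion of index $1+\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hausdorff dimension of the boundary of the support of a
$(2,d,\beta)$-superprocess at a fixed time is determined for all $\beta<1$ and
$d<2/\beta$. For $d=1$ we also obtain the multifractal spectrum of the density on
this boundary. It is linear, and all its indices are strictly larger than the
index at a given point where the density is positive.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $0<\beta<1$. Super-Brownian motion of index $1+\beta$, also called the
\emph{$(2,d,\beta)$-superprocess}, is a Markov process $X$ whose states are finite
measures on $\R^d$. Its law is given by
$\EE_\mu\e^{-\la X_t,g\ra}=\e^{-\la\mu,v_t^g\ra}$, where $v^g$ solves the
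log-Laplace equation
\begin{equation}\label{LL}
\partial_t v=\tfrac12\Delta v-v^{1+\beta},\qquad v_0=g\ge0 .
\end{equation}
We assume throughout that $d<2/\beta$, so that $X_t$ has a density at each fixed
time $t>0$ (Fleischmann \cite{Fle88}). By Mytnik and Perkins \cite{MP03}, the
density is locally unbounded if $d\ge2$, and has a continuous version
$x\mapsto X_t(x)$ if $d=1$. The closed support $S_t$ of $X_t$ is compact. Our
subject is its topological boundary $\partial S_t$.

Let $d=1$. The \emph{H\"older index} $H(x)$ is the supremum of those $\eta$ for
which some polynomial $P$ of degree less than $\eta$ satisfies
$|X_t(y)-P(y)|\le C|y-x|^\eta$ for $y$ near $x$. Zeros of the density accumulate
at every $x\in\partial S_t$. At such a point $P$ must vanish, and hence
\begin{equation}\label{H}
H(x)=\liminf_{r\downarrow0}\ \frac{\log\sup_{|y-x|<r}X_t(y)}{\log r}\,,
\qquad x\in\partial S_t .
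\end{equation}

The regularity at points where the density is positive is governed by
\[
\eta_{\mathrm c}:=\frac2{1+\beta}-1\qquad\text{and}\qquad
\bar\eta_{\mathrm c}:=\frac3{1+\beta}-1 .
\]
Fleischmann, Mytnik and Wachtel showed in \cite{FMW10} that $\eta_{\mathrm c}$ is
the optimal index of local H\"older continuity. In \cite{FMW11} they showed that
$H\wedge1=\bar\eta_{\mathrm c}\wedge1$ at a given point of positivity. Mytnik and
Wachtel \cite{MW15} proved that $\{H=\eta\}$ has Hausdorff dimension
$(1+\beta)(\eta-\eta_{\mathrm c})$ for
$\eta_{\mathrm c}\le\eta<\bar\eta_{\mathrm c}$, $\eta\neq1$. None of these results
says how the density vanishes.

The boundary has been studied for continuous branching, that is for $\beta=1$ and
$d=1$. Mueller, Mytnik and Perkins \cite{MMP17} expressed the dimension of the
boundary of the zero set through an eigenvalue of a killed Ornstein--Uhlenbeck
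process, with a lower bound valid with positive probability. Hughes \cite{Hug19}
constructed a local time on that set, and Hughes and Perkins \cite{HP19} made the
dimension formula almost sure. For $\beta<1$, to our knowledge, neither the size of
$\partial S_t$ nor the regularity of the density on it has been determined.

The \emph{purpose} of this paper is to answer both questions. We need the very
singular solution $s^{-1/\beta}F(y/\sqrt s)$ of \eqref{LL} found by Brezis,
Peletier and Terman \cite{BPT86}. Its profile $F$ is the positive smooth radial
solution of
\begin{equation}\label{profile}
\tfrac12\Delta F+\tfrac12\,y\cdot\nabla F+\tfrac1\beta F=F^{1+\beta}
\end{equation}
with $F(y)\sim c|y|^{2/\beta-d}\e^{-|y|^2/2}$ as $|y|\to\infty$. Let $\gamma$ be
the standard Gaussian measure on $\R^d$. For bounded $q$, let $\lambda(q)$ be the
lowest eigenvalue of
\[
\cH_q:=-\tfrac12\Delta+\tfrac12\,y\cdot\nabla+q\quad\text{in }L^2(\gamma).
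\]
Put
\begin{equation}\label{D}
\Lambda:=\lambda\bigl((1+\beta)F^\beta\bigr),\qquad D:=\frac2\beta-2\Lambda .
\end{equation}

\begin{theorem}[\textbf{Dimension of the boundary}]\label{T1}
Fix $t>0$ and a finite measure $X_0=\mu$, and let $d<2/\beta$. Then $d-1<D<d$.
Almost surely on $\{X_t\neq0\}$, the set $S_t$ is the closure of its interior, and
$\partial S_t$ has Hausdorff and Minkowski dimension $D$.
\end{theorem}

For $d=1$ define
\begin{equation}\label{eta}
\hi:=\frac2\beta-1,\qquad \lo:=\hi-\frac D{1+\beta}\,.
\end{equation}

\begin{theorem}[\textbf{H\"older indices at the boundary}]\label{T2}
Fix $t>0$ and a finite measure $X_0=\mu$, and let $d=1$.
\begin{description}
\item[(a) (Range of indices)] Almost surely, $\lo\le H(x)\le\hi$ for all
$x\in\partial S_t$.
\item[(b) (Endpoints)] Almost surely, $H(x)=\hi$ at every endpoint of every
connected component of $\R\setminus S_t$.
\item[(c) (Multifractal spectrum)] Fix $\eta\in[\lo,\hi]$. Almost surely, for
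every open set $U$ meeting $\partial S_t$, the set
$\{x\in U\cap\partial S_t:H(x)=\eta\}$ is non-empty and has Hausdorff dimension
\[
(1+\beta)(\eta-\lo).
\]
\end{description}
\end{theorem}

Since $D<1$, we have
$\lo-\bar\eta_{\mathrm c}>\frac2\beta-\frac4{1+\beta}>0$. The boundary therefore
adds to the spectrum of \cite{MW15} a second segment, which has the same slope and
is disjoint from the first. As $\beta\downarrow0$, the density vanishes to
arbitrarily high order at all boundary points, although $\bar\eta_{\mathrm c}<2$.
Theorem~\ref{T1} with $d\ge2$ has no counterpart for $\beta=1$, where the states
are singular. The null set in part (c) may depend on $\eta$. We do not know the
exact Hausdorff measure of $\partial S_t$.

The idea we take from \cite{FMW11} is that the index at a point is decided by the
largest jumps near that point. One counts the jumps above a threshold by means of
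the compensator and checks that the smaller ones do not add up. Optimality then
comes from single large jumps. In \cite{FMW11} the point is deterministic. Here it
is random, and we count jumps against the small mass that remains near a point
which the process fails to cover. About $R^{-D}$ intervals of length $R$ meet the
boundary. Each of them sees a value above $KR^{\hi}$ with probability about
$K^{-1-\beta}$. This explains \eqref{eta}.

The use of a killed Ornstein--Uhlenbeck process and the comparison of eigenvalues
in Lemma~\ref{L.eig} follow \cite{MMP17}. Working at the right edge of the support
in order to reach probability one is an idea of \cite{HP19}. For the lower bounds
we do not use a boundary local time. Instead we find inside $\partial S_t$ a random
recursive set in the sense of Falconer \cite{Fal86} and Mauldin and Williams
\cite{MaW86}, and thin it at sparse scales as is usual for limsup sets, cf.\
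\cite{Jaf99,KPX00}. Related work includes the mass spectra of Perkins and Taylor
\cite{PT98} and of Balan\c{c}a and Mytnik \cite{BM16}, the dimension of the
boundary of the range for $\beta=1$ in Mytnik and Perkins \cite{MP19}, and the
boundary exponent of the total local time for $\beta<1$ in Hong, Yang and Zhang
\cite{HYZ26}.

Section~\ref{S2} collects the tools. Section~\ref{S3} contains the upper bounds on
dimensions and Theorem~\ref{T2}(a),(b). The lower bounds are proved in
Section~\ref{S4}.

\section{Preparation for the proofs}\label{S2}

Let $W$ be a Brownian motion, started at $y$ under $\mathsf E_y$, with transition
density $p_s$ and semigroup $P_s$. Balls $B(x,r)$ are open, and $c,C$ are positive
constants that may change from line to line. For a measure $\nu$ let $|\nu|$ be its
mass, and put
\[
\rad\nu:=\sup\{|x|:x\in\supp\nu\},\qquad \rr(\nu):=\sup\{x_1:x\in\supp\nu\}.
\]
If $d=1$, then $\|\nu\|$ is the supremum of the continuous density. Set
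\[
f(y):=\e^{-|y|^2/3},\qquad
T_{x,r}\nu(A):=r^{2/\beta}\nu\bigl(r^{-1}(A-x)\bigr).
\]
Note that $\|T_{x,r}\nu\|=r^{\hi}\|\nu\|$. If $X$ has law $\PP_\nu$, then
$s\mapsto T_{x,r}X_{s/r^2}$ has law $\PP_{T_{x,r}\nu}$. Equivalently,
\begin{equation}\label{scal}
r^{2/\beta}v^g_{r^2s}(ry)=v_s^{g_r}(y),\qquad g_r:=r^{2/\beta}g(r\,\cdot).
\end{equation}
So we may take $t=1$, and we write $S:=S_1$.

We use the following theorem of Escobedo and Kavian \cite{EK88}, see also
\cite{EKM95}. If $g\not\equiv0$ is continuous and $0\le g(y)\le C\e^{-c|y|^2}$,
then
\begin{equation}\label{EK}
\sup_{y\in\R^d}\bigl|s^{1/\beta}v^g_s(\sqrt s\,y)-F(y)\bigr|\longrightarrow0
\quad\text{as }s\uparrow\infty .
\end{equation}

Next we recall the \emph{cluster representation} (see \cite{Daw93,LG99}). The
canonical measures $\NN_y$ satisfy
\[
\NN_y\bigl(1-\e^{-\la X_s,g\ra}\bigr)=v^g_s(y),\qquad
\NN_y(X_s\ne0)=\bar v_s:=(\beta s)^{-1/\beta}.
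\]
Work under $\PP_\mu$ with $0<s\le1$, or under $\NN_y$ with $0<s<1$. Given the past
$\mathcal F_{1-s}$, the measure $X_1$ is distributed as the sum of the finitely
many atoms of a Poisson measure with intensity
$\int X_{1-s}(\dd y)\,\NN_y(X_s\in\cdot\,,X_s\ne0)$. These atoms are the
\emph{clusters of age} $s$. We realize them on an enlarged probability space.

Let $\QQ$ be the law of $X_1$ under $\NN_0(\,\cdot\mid X_1\neq0)$. Under
$\PP_{\delta_0}$ there is exactly one cluster of age $1$ with positive
probability. Hence
\begin{equation}\label{QP}
\QQ\le C\,\PP_{\delta_0}(X_1\in\cdot\,).
\end{equation}
For $0<\rho<1$, the clusters of age $\rho^2$ decompose a measure $\cX$ of law
$\QQ$ as
\begin{equation}\label{rec}
\cX=\sum_{i=1}^NT_{y_i,\rho}\,\cX_i .
\end{equation}
Here $(y_i)_{i\le N}$ is a Poisson process with intensity
$\bar v_{\rho^2}X_{1-\rho^2}$ under $\NN_0$, conditioned on $N\ge1$. Its mean
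measure is $\rho^{-2/\beta}p_{1-\rho^2}(y)\,\dd y$. The \emph{children} $\cX_i$ are
independent, have law $\QQ$, and are independent of the positions. By sampling the
right-hand side of \eqref{rec} given its sum, and repeating this independently for
each child, we obtain a tree. A node $\bi$ of generation $n$ has a position
$x_\bi$ and a measure $\cX_\bi$, and $\cX=\sum_{|\bi|=n}T_{x_\bi,\rho^n}\cX_\bi$.
Given the positions up to generation $n$, these $\cX_\bi$ are independent with law
$\QQ$.

Let $g,h,\chi\ge0$ be bounded. Differentiate $v^{g+\eps h}$ at $\eps=0$, apply the
Feynman--Kac formula and reverse time. This gives
\begin{multline}\label{spine}
\int\dd z\,\chi(z)\,\NN_z\bigl[\la X_s,h\ra\e^{-\la X_s,g\ra}\bigr]\\
=\int\dd y\,h(y)\,\mathsf E_y\Bigl[\chi(W_s)
\exp\Bigl(-(1+\beta)\int_0^sv_u^g(W_u)^\beta\,\dd u\Bigr)\Bigr].
\end{multline}
The same differentiation shows that
\begin{equation}\label{PN}
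\EE_\nu\bigl[\la X_s,h\ra\e^{-\la X_s,g\ra}\bigr]\le
\int\nu(\dd z)\,\NN_z\bigl[\la X_s,h\ra\e^{-\la X_s,g\ra}\bigr].
\end{equation}

Two hitting functions will be needed. The first is
$w_s(y):=\NN_y(X_s(B(0,1))>0)$. The second, defined for the one-dimensional
process, is $G_s(y):=\NN_y(\rr(X_s)>0)$. They are the increasing limits, as
$A\uparrow\infty$, of the solutions with data $A\one_{B(0,1)}$ and
$A\one_{(0,\infty)}$. Both solve the equation in \eqref{LL} for $s>0$. Moreover
$G_s(y)=s^{-1/\beta}G(y/\sqrt s)$, where $G:=G_1$ is non-decreasing and solves
\eqref{profile} on $\R$. The projection of $X$ on a line is the one-dimensional
process. So in every dimension $-\rr(X_1)$ has density $G'$ under $\NN_0$ on
$\{X_1\ne0\}$.

\begin{lemma}[\textbf{Extent of a cluster}]\label{L.ext}
We have $\QQ(\rad\cX>L)\le C\e^{-cL^2}$ for $L>0$. Furthermore $w_1\le Cf$ and
$G'(y)\le C\e^{-y^2/2+|y|}$.
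\end{lemma}

\begin{proof}
For a suitable $c_\beta$, the function $c_\beta|y|^{-2/\beta}$ is a stationary
solution on $(-\infty,0)$. The maximum principle gives $G_s(-1)\le c_\beta$ for all
$s$. Compare with the heat equation on $(-\infty,-1)$. For $y<-1$ this bounds
$G(y)$ by $c_\beta$ times the probability that $W$ goes from $y$ to $-1$ by time
$1$. Thus $G(y)\le C\e^{-y^2/2+|y|}$ for $y\le0$. The first two claims follow by
projection. For $y\geq0$ we have $0\le\bar v_1-G(y)\le G(-y)$. By \eqref{profile},
\[
\bigl|(\e^{y^2/2}G')'\bigr|=2\e^{y^2/2}\,G\,|G^\beta-1/\beta|\le C\e^{|y|},
\]
and integration gives the last claim.
\end{proof}

By Lemma~\ref{L.ext} and the Borel--Cantelli lemma, $\PP_\mu$-almost surely for all
large $n$,
\begin{equation}\label{diam}
\text{every cluster of age $1/n$ has a support of diameter at most }n^{-1/4}.
\end{equation}

\begin{lemma}[\textbf{Endpoints come from single clusters}]\label{L.gap}
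Let $d=1$. Let $\cT$ be a set of measures that is invariant under all $T_{x,r}$ and
has $\QQ(\cT)=1$. Almost surely, near each left endpoint $z$ of a component of
$\R\setminus S$, the measure $X_1$ coincides with some $\nu\in\cT$ having
$\rr(\nu)=z$.
\end{lemma}

\begin{proof}
Almost surely, for every $n$, all clusters of age $1/n$ belong to $\cT$ and have
distinct values of $\rr$. Take $n$ so large that \eqref{diam} holds and the
component is longer than $n^{-1/4}$. A cluster whose support contains $z$ then has
$\rr=z$. So there is exactly one such cluster. The finitely many others vanish near
$z$.
\end{proof}

We turn to the operators $\cH_q$, for which the following facts are standard. They
are self-adjoint with compact resolvent. The eigenvalue $\lambda(q)$ is simple, its
eigenfunction is positive, and no other eigenfunction has constant sign. The map
$q\mapsto\lambda(q)$ is strictly increasing and is continuous under bounded
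pointwise convergence. The process $Y_\tau:=\e^{-\tau/2}W_{\e^\tau-1}$ is an
Ornstein--Uhlenbeck process, and
\[
\e^{-\tau\cH_q}\chi(y)=\mathsf E_y\Bigl[\chi(Y_\tau)
\exp\Bigl(-\int_0^\tau q(Y_u)\,\dd u\Bigr)\Bigr].
\]
Write $q_F:=(1+\beta)F^\beta$ and $q_G:=(1+\beta)G^\beta$.

\begin{lemma}[\textbf{Two eigenvalues}]\label{L.eig}
We have $d-1<D<d$. On the line, $\lambda(q_G)=1/\beta$, with eigenfunction
$\e^{y^2/2}G'$.
\end{lemma}

\begin{proof}
Let $\Phi\geq 0$ solve \eqref{profile}. A direct computation gives
\begin{align*}
\cH_{\Phi^\beta}\bigl(\e^{|y|^2/2}\Phi\bigr)
&=\Bigl(\frac1\beta-\frac d2\Bigr)\e^{|y|^2/2}\Phi,\\
\cH_{(1+\beta)\Phi^\beta}\bigl(\e^{|y|^2/2}\partial_1\Phi\bigr)
&=\Bigl(\frac1\beta-\frac{d-1}2\Bigr)\e^{|y|^2/2}\partial_1\Phi .
\end{align*}
For $\Phi=F$ both functions grow at most polynomially, and so lie in $L^2(\gamma)$.
For the derivative this follows by integrating the radial form of \eqref{profile}.
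The first function is positive, hence
$\Lambda>\lambda(F^\beta)=\frac1\beta-\frac d2$. The second changes sign, hence
$\Lambda<\frac1\beta-\frac{d-1}2$. For $\Phi=G$ and $d=1$ the second function is
non-negative, and it lies in $L^2(\gamma)$ by Lemma~\ref{L.ext}.
\end{proof}

For $0<R<1$ and $x\in\R^d$ put
\[
\nu_x:=T_{x,R}^{-1}X_{1-R^2}.
\]
Given $\mathcal F_{1-R^2}$, the measure $T_{x,R}^{-1}X_1$ has the law of $X_1$
under $\PP_{\nu_x}$. For bounded $g\ge0$ put
\[
q^g_\tau(y):=(1+\beta)\,\e^\tau\,v^g_{\e^\tau-1}\bigl(\e^{\tau/2}y\bigr)^\beta .
\]

\begin{lemma}[\textbf{A first moment bound}]\label{L.mom}
Let $0\le\tau_0\le\tau_1\le2\log(1/R)$. Suppose that $q$ is bounded and that
$q_\tau^g\ge q$ for $\tau\in[\tau_0,\tau_1]$. Then, with $C$ depending only on $d$,
\[
\int\EE_\mu\bigl[\la\nu_x,f\ra\e^{-\la\nu_x,g\ra}\bigr]\,\dd x
\le C|\mu|\,R^{d-2/\beta}\,\e^{-\lambda(q)(\tau_1-\tau_0)} .
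\]
\end{lemma}

\begin{proof}
The measure $\nu_x$ is the state at time $R^{-2}-1$ of the process started from
$T_{x,R}^{-1}\mu$. Also $\int T_{x,R}^{-1}\mu\,\dd x=R^{d-2/\beta}|\mu|\Leb$. By
\eqref{PN} and \eqref{spine}, the left-hand side is at most
\[
R^{d-2/\beta}|\mu|\int f(y)\,\mathsf E_y
\exp\Bigl(-\int_0^{2\log(1/R)}q^g_\tau(Y_\tau)\,\dd\tau\Bigr)\dd y .
\]
Since $q^g_\tau\ge0$, the last integral is at most
$\int f\;\e^{-\tau_0\cH_0}\e^{-(\tau_1-\tau_0)\cH_q}1\,\dd y$. The density of
$f\,\dd y$ with respect to $\gamma$ belongs to $L^2(\gamma)$, so the
Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}[\textbf{Covering a ball}]\label{L.cov}
For each $\kappa>0$ there are $\delta,c\in(0,1)$ such that
\[
\NN_y\bigl(\supp X_1\supset B(0,\delta)\bigr)\ge
g_\kappa(y):=c\,\e^{-(1+\kappa)|y|^2/2},\qquad y\in\R^d .
\]
\end{lemma}

\begin{proof}
We first show that $\supp\cX$ contains a fixed cube with positive
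$\QQ$-probability. Use the tree with $1/\rho$ a large integer, and the grids of
cubes of side $\rho^n$. Consider a node of generation $n$ in a cube of side
$\rho^n$, and a subcube of side $\rho^{n+1}$. The number of children of the node in
the subcube has mean at least $c\rho^{d-2/\beta}\ge4$. This number is dominated by
the integrable variable $N$. So after truncation at a fixed level $M$ its mean is
still at least $3$. By Hoeffding's inequality, if the cube contains $k$ nodes, then
the subcube contains at least $2k$ nodes of the next generation, except with
probability $\e^{-2k/M^2}$.

Choose $k_0$ with $\sum_{j\ge0}\rho^{-d(j+1)}\exp(-2^{j+1}k_0/M^2)<1$. The mean
number of nodes of generation $n$ in $[0,\rho^n)^d$ tends to infinity. Hence one of
these cubes contains at least $k_0$ nodes with positive probability. With positive
probability, each of its subcubes of each later generation then contains a node of
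that generation. By Lemma~\ref{L.ext} and Borel--Cantelli, for large $n$ all nodes
of generation $n$ lie within distance $n\rho^n$ of $\supp\cX$. So the cube is
contained in $\supp\cX$.

Now fix $s_0\in(0,1)$ with $(1-s_0)^{-1}<1+\kappa$. By translation and scaling
there are $\delta,c_1\in(0,1)$ and a ball $J$ such that
$\NN_y(\supp X_{s_0}\supset B(0,\delta))\ge h(y):=c_1\one_J(y)$. Considering the
clusters of age $s_0$, we get
\[
\NN_y\bigl(\supp X_1\supset B(0,\delta)\bigr)\ge v^h_{1-s_0}(y)
\ge\e^{-1}P_{1-s_0}h(y)\ge c\,\e^{-(1+\kappa)|y|^2/2}.\qedhere
\]
\end{proof}

The last tool is a version of the jump mass estimate of \cite{FMW11}. What matters
for us is that the bound is linear in the initial measure.

\begin{lemma}[\textbf{A jump estimate}]\label{L.jump}
Let $d=1$. For all finite measures $\nu$ and all $K>0$,
\begin{equation}\label{weak}
\PP_\nu\Bigl(\sup_{|z|\le1}|X_1(z)-P_1\nu(z)|>K\Bigr)
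\le CK^{-1-\beta}\la\nu,f\ra .
\end{equation}
Moreover, $\QQ(\|\cX\|>K)\le CK^{-1-\beta}$.
\end{lemma}

\begin{proof}
We use the representation in \cite[Section~2]{FMW11}. The jumps $r\delta_y$ of $X$
form a point measure with compensator
$\varrho\,\dd s\,X_s(\dd y)\,r^{-2-\beta}\dd r$, where $\varrho$ is a constant. Let
$M$ be the martingale measure of the compensated jumps. For each $z$, almost
surely,
\[
Z(z):=X_1(z)-P_1\nu(z)=\int_{(0,1]\times\R}p_{1-s}(z-y)\,M(\dd(s,y)).
\]
Let $\varphi$ be a deterministic function with
$I(\varphi):=\int_0^1\la P_s\nu,|\varphi(s,\cdot)|^{1+\beta}\ra\,\dd s<\infty$. Fix
$\ell>0$, and call a jump big if $r|\varphi(s,y)|>\ell$. The expected number of big
jumps is $C\ell^{-1-\beta}I(\varphi)$. Their compensator contributes to
$\int\varphi\,\dd M$ a term whose absolute mean is at most
$C\ell^{-\beta}I(\varphi)$. The remaining jumps contribute a term of variance
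$C\ell^{1-\beta}I(\varphi)$. Therefore
\begin{equation}\label{onephi}
\PP_\nu\Bigl(\Bigl|\int\varphi\,\dd M\Bigr|>\ell\Bigr)
\le C\ell^{-1-\beta}I(\varphi).
\end{equation}

Fix $\vartheta$ with $1<\vartheta<\min\{1+\beta,2-\beta\}$. Treating
$|a-b|\le\sqrt u$ and $|a-b|>\sqrt u$ separately, we find
\[
|p_u(a)-p_u(b)|\le C\Bigl(\frac{|a-b|}{\sqrt u}\Bigr)^{\vartheta/(1+\beta)}
\bigl(p_{(1+\beta)u}(a)+p_{(1+\beta)u}(b)\bigr).
\]
Note that $p_{(1+\beta)u}^{1+\beta}=Cu^{-\beta/2}p_u$ and $\vartheta+\beta<2$. So
for $z,z'\in[-1,1]$, the integrand $\varphi$ of $Z(z)-Z(z')$ satisfies
\[
I(\varphi)\le C|z-z'|^\vartheta\bigl(P_1\nu(z)+P_1\nu(z')\bigr)
\le C|z-z'|^\vartheta\la\nu,f\ra .
\]
In the same way $I(\varphi)\le C\la\nu,f\ra$ for the integrand of $Z(0)$. Apply
\eqref{onephi} to $Z(0)$ and to the $2^{n+1}$ dyadic increments of length $2^{-n}$,
with $\ell=cK2^{-n\eps}$ and $0<(1+\beta)\eps<\vartheta-1$. Summing over $n$ and
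using the continuity of $Z$ gives \eqref{weak}. For the second claim, take
$\nu=\delta_0$, sum the translates of \eqref{weak} over the integers, and use
\eqref{QP}.
\end{proof}

\section{Regularity at the boundary: proof of Theorem~\ref{T2}(a),(b)}\label{S3}

Fix $\kappa\in(0,1/4)$, and take $\delta$ and $g:=g_\kappa$ from
Lemma~\ref{L.cov}. Constants may depend on $\kappa$ and $\mu$. We let $R$ run
through the numbers $2^{-n}$, $n\geq1$.

\begin{lemma}[\textbf{Mass near an uncovered point}]\label{L.two}
We have
\begin{equation}\label{m1}
\int\EE_\mu\bigl[\la\nu_x,f\ra\e^{-\la\nu_x,g\ra/2}\bigr]\dd x
\le CR^{d-D-\kappa},
\end{equation}
and, if $d=1$,
\begin{equation}\label{m2}
\int\EE_\mu\bigl[\la\nu_x,f\ra\e^{-\la\nu_x,G\ra/2}\bigr]\dd x\le CR^{1-\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{EK}, $q_\tau^{g/2}\ge q_F-\kappa/2$ for all $\tau$ beyond some $\tau_0$.
Lemma~\ref{L.mom} now gives \eqref{m1}.

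Next, $G/2\ge c\one_{(0,\infty)}$. By \eqref{scal}, the functions
$s^{1/\beta}v_s^{c\one_{(0,\infty)}}(\sqrt s\,\cdot)$ increase to $G$ as
$s\uparrow\infty$. They are monotone in space, and $G$ is continuous and bounded,
so the convergence is uniform. Thus $q^{G/2}_\tau\ge q_G-\kappa/2$ for large
$\tau$. Lemmas~\ref{L.eig} and \ref{L.mom} give \eqref{m2}.
\end{proof}

\begin{proposition}[\textbf{Size of the boundary}]\label{P.mink}
Almost surely, the upper Minkowski dimension of $\partial S$ is at most $D$.
\end{proposition}

\begin{proof}
Suppose that $B(x,\delta R)$ meets $\partial S$. Then no cluster of age $R^2$
covers this ball, and some cluster charges it. Covering and non-covering clusters
form independent Poisson measures. So the conditional probability of this event,
given $\mathcal F_{1-R^2}$, is at most $\la\nu_x,w_1\ra\e^{-\la\nu_x,g\ra}$. By
Lemma~\ref{L.ext} and \eqref{m1}, the $\delta R$-neighborhood of $\partial S$ has
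expected volume at most $CR^{d-D-\kappa}$. Apply Borel--Cantelli and let
$\kappa\downarrow0$.
\end{proof}

For the rest of this section let $d=1$. We now combine the jump estimate with the
absence of a covering cluster.

\begin{lemma}[\textbf{Large values near an uncovered point}]\label{L.large}
Let $\mathcal C$ be a measurable set of non-zero measures, and let $h$ satisfy
$g(y)\le h(y)\le\NN_y(X_1\in\mathcal C)$. If $|\nu|\le R^{-1-2/\beta}$, then for
all $K>0$,
\begin{multline*}
\PP_\nu\Bigl(\text{no cluster of age $1$ is in }\mathcal C,\
\sup_{|z|\le1}X_1(z)>2K\Bigr)\\
\le CR^{-6\kappa}K^{-1-\beta}\la\nu,f\ra\,\e^{-\la\nu,h\ra/2}.
\end{multline*}
\end{lemma}

\begin{proof}
The sum of the clusters outside $\mathcal C$ is at most $X_1$, and it is
independent of the clusters in $\mathcal C$. Put $m:=\sup_{|z|\le1}P_1\nu(z)$. By
\eqref{weak} the probability is at most
\[
\e^{-\la\nu,h\ra}\bigl(\one_{\{m>K\}}+CK^{-1-\beta}\la\nu,f\ra\bigr).
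\]
Since $m\le C\la\nu,f\ra$, we have
$\one_{\{m>K\}}\le CK^{-1-\beta}\la\nu,f\ra m^\beta$. For $|z|\le1$,
\[
p_1(z-y)\le C\e^{-(1-\kappa)y^2/2}\le Cg(y)^{1-2\kappa}.
\]
H\"older's inequality then gives $m\le C\la\nu,g\ra^{1-2\kappa}|\nu|^{2\kappa}$.
Hence $m^\beta\e^{-\la\nu,h\ra/2}\le C|\nu|^{2\kappa\beta}\le CR^{-6\kappa}$, and
the claim follows.
\end{proof}

Let $\Omega_R:=\{|X_{1-R^2}|\le1/R\}$. On this event $|\nu_x|\le R^{-1-2/\beta}$
for all $x$. Almost surely $\Omega_R$ occurs for all small $R$, since the total
mass is bounded on $[0,1]$.

\begin{proposition}[\textbf{Irregular boundary points are rare}]\label{P.up}
Fix $\eta>0$. Almost surely, the set $\{z\in\partial S:H(z)<\eta\}$ is empty if
$\eta<\lo$, and has Hausdorff dimension at most $(1+\beta)(\eta-\lo)$ if
$\eta\ge\lo$.
\end{proposition}

\begin{proof}
Let $V_R$ be the set of those $z\in\partial S$ for which
$\sup_{B(z,\delta R/2)}X_1>2R^\eta$. By \eqref{H}, a point with $H(z)<\eta$ lies in
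infinitely many $V_R$. Let $x$ be within distance $\delta R/2$ of $V_R$. Then no
cluster of age $R^2$ covers $B(x,\delta R)$, and $\sup_{B(x,R)}X_1>2R^\eta$. Apply
Lemma~\ref{L.large} with $h=g$ and $K=R^{\eta-\hi}$, and then \eqref{m1}. This
shows that
\begin{align*}
\EE_\mu\bigl[\Leb\{x:\operatorname{dist}(x,V_R)<\delta R/2\};\,\Omega_R\bigr]
&\le CR^{1-D+(1+\beta)(\hi-\eta)-7\kappa}\\
&=CR^{1-(1+\beta)(\eta-\lo)-7\kappa}.
\end{align*}
By Borel--Cantelli, for all small $R$ the set $V_R$ can be covered by at most
$R^{-(1+\beta)(\eta-\lo)-8\kappa}$ intervals of length $R$. Since $\kappa$ is
arbitrary, both assertions follow.
\end{proof}

\begin{proposition}[\textbf{The density cannot vanish faster}]\label{P.non}
Almost surely, $H(z)\le\hi$ for all $z\in\partial S$.
\end{proposition}

\begin{proof}
Fix $\eps,r_0\in(0,1)$. Let $\Omega'$ be the event that some $z\in S$ satisfies
$X_1(y)\le|y-z|^{\hi+2\eps}$ whenever $|y-z|\le2r_0$. It suffices to show that
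$\PP_\mu(\Omega')=0$. For $R<r_0$ put
\[
\phi(y):=(|y|\vee R)^{-2/\beta-\eps}\,\one_{\{|y|<r_0\}},\qquad
\phi_r:=r^{2/\beta}\phi(r\,\cdot).
\]
On $\Omega'$, every $x\in B(z,R)$ satisfies $X_1(B(x,R))>0$ and
\[
\la X_1,\phi(\cdot-x)\ra\le C\int_{-1}^1|y|^{-1+\eps}\,\dd y\le C.
\]
Single out a cluster of age $R^2$ that charges $B(x,R)$, and apply the Palm formula
for Poisson measures. With $h:=v_1^{\phi_R}$ we get
\begin{align*}
cR\,\PP_\mu(\Omega')&\le\int\EE_\mu\bigl[\e^{-\la X_1,\phi(\cdot-x)\ra};\,
X_1(B(x,R))>0\bigr]\dd x\\
&\le\int\EE_\mu\bigl[\la\nu_x,w_1\ra\e^{-\la\nu_x,h\ra}\bigr]\dd x .
\end{align*}
By \eqref{scal}, $q^h_\tau=(1+\beta)(v_1^{\phi_r})^\beta$ with $r=R\e^{\tau/2}$.

As $A\uparrow\infty$, the functions
$q_A:=(1+\beta)\bigl(v_1^{A\one_{B(0,A)}}\bigr)^\beta$ increase to the constant
$1+1/\beta$. So we can fix $A\ge1$ with $\lambda(q_A)>1/\beta$. There is
$r_1\in(0,1)$, independent of $R$, such that for $R\le r\le r_1$ and $|y|<A$,
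\[
\phi_r(y)\ge r^{-\eps}A^{-2/\beta-\eps}\ge A.
\]
Hence $q^h_\tau\ge q_A$ for $0\le\tau\le2\log(r_1/R)$. Lemma~\ref{L.mom} yields
$R\,\PP_\mu(\Omega')\le CR^{1-2/\beta+2\lambda(q_A)}=o(R)$. Let $R\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(a),(b)]
Part (a) follows from Proposition~\ref{P.up}, applied to rational $\eta<\lo$, and
from Proposition~\ref{P.non}.

For part (b), fix $\eta<\hi$ and put $z:=\rr(X_1)$ on $\{X_1\ne0\}$. Suppose that
$\sup_{B(z,R/2)}X_1>2R^\eta$. Then for every $x\in[z,z+R/2]$ no cluster reaches
beyond $x$, and $\sup_{B(x,R)}X_1>2R^\eta$. Apply Lemma~\ref{L.large} with
$\mathcal C=\{\rr>0\}$ and $h=G\ge g$, and then \eqref{m2}. We obtain
\[
\PP_\mu\Bigl(X_1\neq0,\ \sup_{B(z,R/2)}X_1>2R^\eta,\ \Omega_R\Bigr)
\le CR^{(1+\beta)(\hi-\eta)-7\kappa}.
\]
For small $\kappa$ this is summable over $R$. Together with part (a) it gives
$H(\rr(X_1))=\hi$ almost surely on $\{X_1\ne0\}$. By \eqref{QP} the same holds
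under $\QQ$. Lemma~\ref{L.gap} and its mirror image extend this to all endpoints.
\end{proof}

\section{Optimality of the bounds: proof of Theorems~\ref{T1} and
\ref{T2}(c)}\label{S4}

The plan is as follows. A child in \eqref{rec} that is far from its siblings passes
its boundary on to its parent. We show that there are about $\rho^{-D}$ such
children, and iterate. At sparse generations we also ask for a neighboring child
with a very large density. This gives the lower bounds with positive probability. A
zero-one law then makes them almost sure.

Put $L:=\log(1/\rho)$ and $b:=4L\rho$. Call child $i$ \emph{isolated} if
$|y_i-y_j|>b$ for all $j\ne i$, and let $I$ be the number of isolated children. Let
\[
E:=\bigl\{|y_i|\le L/2\text{ and }\rad\cX_i\le L\text{ for all }i\le N\bigr\}.
\]

\begin{lemma}[\textbf{Many isolated children}]\label{L.iso}
For every $\eps>0$ and all sufficiently small $\rho$ we have
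$\EE[I;E]\ge\rho^{-D+\eps}$.
\end{lemma}

\begin{proof}
If $y_i\in B(x,b)$ and no other position lies in $B(x,2b)$, then $i$ is isolated.
Average over $x$, and use the Palm formula and \eqref{spine}. With
$g:=\bar v_{\rho^2}\one_{B(0,2b)}$ this gives
\[
\EE I\ge\rho^{-2/\beta}\inf_{|y|<b}\mathsf E_y
\exp\Bigl(-(1+\beta)\int_0^{1}v^g_u(W_u)^\beta\,\dd u\Bigr).
\]
We have $v_u^g(y)\le(2b)^{-2/\beta}w_{u/(2b)^2}(y/2b)$ and $w_{1+s}=v_s^{w_1}$. By
Lemma~\ref{L.ext} and \eqref{EK} there is $a_0\ge1$, independent of $\rho$, such
that
\[
(1+\beta)v^g_u(y)^\beta\le u^{-1}\bigl(q_F(y/\sqrt u)+\eps/4\bigr)
\quad\text{for }u\ge u_0:=a_0b^2 .
\]
For $u\le u_0$ we use $v^g_u\le\bar v_{\rho^2+u}$. These times cost a factor no
smaller than $(1+16a_0L^2)^{-1-1/\beta}$.

The process $(u_0\e^\tau)^{-1/2}W_{u_0\e^\tau}$, $\tau\ge0$, is an
Ornstein--Uhlenbeck process. Its initial law dominates $c\one_{B(0,1)}\gamma$,
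uniformly in $|y|<b$, and it runs for time $\log(1/u_0)\le2L$. By the spectral
theorem,
\[
\int_{B(0,1)}\e^{-\tau\cH_{q_F}}\one_{B(0,1)}\,\dd\gamma\ge c\,\e^{-\Lambda\tau}.
\]
Altogether $\EE I\ge cL^{-C}\rho^{-D+\eps/2}$.

Finally, $\PP(E^{\mathrm c})\le C\rho^{-2/\beta}\e^{-cL^2}$ by Lemma~\ref{L.ext}.
Comparing volumes gives $I\le(1+2\max_i|y_i|/b)^d$, so that $\EE I^2\le\rho^{-C}$.
By the Cauchy--Schwarz inequality, $\EE[I;E^{\mathrm c}]\to0$ as $\rho\downarrow0$.
\end{proof}

The next lemma supplies the big jumps. They are placed shortly before the final
time, so that their mass has no time to spread.

\begin{lemma}[\textbf{Large values in a confined cluster}]\label{L.big}
Let $d=1$. There are constants $L_0,C_0$ such that for all large $K$,
\[
\QQ\bigl(\rad\cX\le L_0,\ K\le\|\cX\|\le K\log^{C_0}K\bigr)
\ge K^{-1-\beta}\log^{-C_0}K .
\]
\end{lemma}

\begin{proof}
As $\ell\downarrow0$,
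\[
\NN_0\bigl(1-\e^{-\ell|X_1|}\bigr)=\ell(1+\beta\ell^\beta)^{-1/\beta}
=\ell-\ell^{1+\beta}(1+o(1)).
\]
By the Tauberian theorem \cite[Theorem~8.1.6]{BGT87},
$\QQ(|\cX|>u)\sim cu^{-1-\beta}$ as $u\uparrow\infty$.

Choose $L_0$ with $\QQ(\rad\cX\le L_0-2)\ge3/4$. In this proof only, use
\eqref{rec} with $\rho=1/\log K$. Let $E'$ be the event that $\rad\cX_i>1/\rho$ for
some $i$. By Lemma~\ref{L.ext}, $\PP(E')$ decays faster than any power of $K$.
Outside $E'$, the numbers $\rad\cX$ and $\max_i|y_i|$ differ by at most $1$. Hence
$\PP(\max_i|y_i|\le L_0-1)\ge1/2$ for large $K$. Independently of the positions,
the first child satisfies $\rho^{2/\beta}|\cX_1|\ge2L_0K$ with probability at least
$cK^{-1-\beta}(\log K)^{-2-2/\beta}$.

If both events occur and $E'$ does not, then $\rad\cX\le L_0$ and $|\cX|\ge2L_0K$,
and so $\|\cX\|\ge K$. Take $C_0:=3+2/\beta$. By Lemma~\ref{L.jump}, the
probability that $\|\cX\|>K\log^{C_0}K$ is of smaller order, and we may subtract
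it.
\end{proof}

\begin{proposition}[\textbf{Lower bounds with positive probability}]\label{P.low}
If $0<a<D$, then $\QQ(\dim\partial\supp\cX\ge a)>0$. If $d=1$, $\eta\in(\lo,\hi]$
and $0<a<(1+\beta)(\eta-\lo)$, then
\[
\QQ\bigl(\dim\{x\in\partial\supp\cX:H(x)=\eta\}\ge a\bigr)>0 .
\]
\end{proposition}

\begin{proof}
We prove the second assertion. The first follows from the same proof if one omits
the special generations and all conditions involving $\|\cdot\|$, and puts
$\theta=0$. For this reason we keep $d$ in the formulas.

\emph{Step 1: selection of nodes.} Put $\theta:=\hi-\eta$, and fix $\eps>0$ with
$a<D-2\eps-(1+\beta)\theta$. Fix $\rho\le1/2$ so small that Lemma~\ref{L.iso}
applies and
\[
L\ge L_0\vee1,\qquad \rho^\eps\le1/2,\qquad \rho^{-D+2\eps}\ge2,\qquad
\rho^\eta\le1/2 .
\]
This is possible because $\eta>\lo>0$. Let
\[
K_n:=K_0\rho^{-n\theta},\qquad A_n:=K_n\log^{C_0}K_n,\qquad
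\cD_n:=\{\nu:\rad\nu\le L,\ \|\nu\|\le A_n\}.
\]
Take $K_0$ so large that Lemma~\ref{L.big} applies to every $K_n$ and that
$A_{n+1}\le2\rho^{-\theta}A_n$ for all $n$. Then $\rho^{\hi}A_{n+1}\le A_n$. Let
$E_n$ be the event that $E$ occurs, that every isolated child lies in $\cD_{n+1}$,
and that
\[
\rho^{\hi}\sum_{i\text{ not isolated}}\|\cX_i\|\le A_n .
\]
On $E$, the contribution of an isolated child to \eqref{rec} has a support disjoint
from all the others. Therefore
\begin{equation}\label{inherit}
E_n\subset\{\cX\in\cD_n\}.
\end{equation}
Moreover, $E_n\supset E\cap\{\sum_i\|\cX_i\|\le K_0\}$. Enlarging $K_0$, we may
thus assume that
\begin{equation}\label{mean}
\EE[I;E_n]\ge\rho^{-D+2\eps}\ge2\quad\text{for all }n.
\end{equation}
On $E$ we also have $I\le\rho^{-d}$.

Call $n$ \emph{special} if $n=k!$ for some $k\ge2$. Condition on $\cX\in\cD_0$ and
select the root. Consider a selected node of generation $n$. If its decomposition
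does not satisfy $E_n$, select none of its children. Otherwise order the isolated
children by position and proceed as follows.
\begin{itemize}
\item If $n$ is not special, select all isolated children.
\item If $n$ is special, select the first isolated child, provided there is a
second one and that second one has $\|\cX_i\|\ge K_{n+1}$.
\end{itemize}

By \eqref{inherit}, conditioning the parent to lie in $\cD_n$ only multiplies the
law of the decomposition on $E_n$ by a constant. Given the positions, the rule
restricts a selected child only by the requirement $\cX_i\in\cD_{n+1}$. By
induction, given the selection up to generation $n$, the selected measures of
generation $n$ are independent with law $\QQ(\,\cdot\mid\cD_n)$. So the selected
nodes form a Galton--Watson tree in a varying environment, with at most $\rho^{-d}$
children per node.

Let $m_n$ be the mean number of selected children in generation $n$. If $n$ is not
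special, then $m_n\ge\rho^{-D+2\eps}$ by \eqref{mean}. The same inequality
\eqref{mean} shows that $\PP(E_n,\,I\ge2)\ge\rho^d$. So for special $n$,
Lemma~\ref{L.big} gives
\[
m_n\ge\rho^dK_{n+1}^{-1-\beta}\log^{-C_0}K_{n+1}.
\]
Put $M_n:=m_0\cdots m_{n-1}$. There are $o(n)$ special numbers below $n$, and their
sum is at most $n(1+o(1))$. Hence
\begin{equation}\label{growth}
\liminf_{n\to\infty}\frac{\log M_n}{n\log(1/\rho)}
\ge D-2\eps-(1+\beta)\theta>a .
\end{equation}

\emph{Step 2: the limit set.} To a selected node $\bi$ of generation $n$ attach the
closed ball with center $x_\bi$ and radius $L\rho^n$. These balls are nested along
lines of descent, and the balls of two siblings are at distance at least
$2L\rho^n$. Let $\Xi$ be the compact set of points that lie in such a ball in every
generation.

By isolation and induction on $n$, the measure $\cX$ coincides with
$T_{x_\bi,\rho^n}\cX_\bi$ on $B(x_\bi,3L\rho^n)$. The latter measure is non-zero
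and is carried by the ball of $\bi$. Hence every $x\in\Xi$ is a limit of points of
$\supp\cX$ and also of points outside it. That is,
$\Xi\subset\partial\supp\cX$. Furthermore, if $x$ lies in the ball of $\bi$, then
\[
\sup_{|y-x|<2L\rho^n}\cX(y)=\rho^{n\hi}\|\cX_\bi\| .
\]
This is at most $\rho^{n\hi}A_n$ for all $n$. For $x\in\Xi$ and special $n$ it is
at least $\rho^{(n+1)\hi}K_{n+1}$. By \eqref{H}, $H(x)=\hi-\theta=\eta$ for all
$x\in\Xi$.

\emph{Step 3: energy.} Let $\sigma_n:=M_n^{-1}\sum\delta_{x_\bi}$, where the sum is
over the selected nodes of generation $n$. Consider the ordered pairs of such nodes
whose last common ancestor is in generation $k<n$. There are none if $k$ is
special. Otherwise their expected number is at most
\[
M_k\rho^{-2d}(M_n/M_{k+1})^2\le\rho^{-2d}M_n^2/M_k,
\]
and the two positions are at distance at least $\rho^{k+1}$. By \eqref{growth},
\[
\EE\iint\bigl(|x-y|\vee\rho^n\bigr)^{-a}\sigma_n(\dd x)\,\sigma_n(\dd y)
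\le C\sum_{k=0}^\infty\frac{\rho^{-ak}}{M_k}<\infty
\]
uniformly in $n$. In particular, the mean one martingale $|\sigma_n|$ is bounded in
$L^2$, so its limit is positive with positive probability. By Fatou's lemma the
double integrals are almost surely bounded along a random subsequence. A weak limit
point along this subsequence is carried by $\Xi$, has mass $\lim|\sigma_n|$, and
has finite $a$-energy. Frostman's criterion gives $\dim\Xi\ge a$ with positive
probability.
\end{proof}

Let $\Gamma(\nu)$ stand for one of the sets
\[
\operatorname{int}\supp\nu,\qquad\partial\supp\nu,\qquad
\{x\in\partial\supp\nu:H(x)=\eta\}\quad(d=1).
\]
Each of them is determined locally by $\nu$ and is transported by $T_{x,r}$. By
Frostman's lemma, the events below involving $\dim\Gamma$ are analytic, and hence
universally measurable.

\begin{lemma}[\textbf{A zero-one law at the edge}]\label{L.01}
Let $a>0$ and suppose that $\QQ(\dim\Gamma(\cX)\ge a)>0$. Let $\cT$ be the set of
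non-zero compactly supported $\nu$ such that
\[
\dim\bigl(\Gamma(\nu)\cap\{x:x_1>\rr(\nu)-\eps\}\bigr)\ge a
\quad\text{for all }\eps>0 .
\]
Then $X_1\in\cT$ holds $\PP_\mu$-almost surely on $\{X_1\neq0\}$, and
$\QQ(\cT)=1$.
\end{lemma}

\begin{proof}
Choose $K$ such that
\[
\mathcal A:=\{\nu:\dim\Gamma(\nu)\ge a,\ \operatorname{diam}\supp\nu\le K\}
\]
has positive $\QQ$-probability. Let $h$ be the density of $-\rr(X_1)$ under $\NN_0$
on $\{X_1\in\mathcal A\}$. Then $0\le h\le G'$ and $\int h>0$.

Let $O_s$ be the following event: some cluster of age $s$ belongs to
$T_{0,\sqrt s}\,\mathcal A$, and its value of $\rr$ exceeds that of every other
cluster by at least $2K\sqrt s$. Let $J\subset\R$ be a Borel set. Apply the Palm
formula, and then \eqref{spine} to the first coordinate. With
$h_s:=s^{-1/\beta-1/2}h(\cdot/\sqrt s)$ we get
\begin{align*}
&\NN_0\bigl(O_s,\,-\rr(X_1)\in J\bigr)
=\int_J\dd z\;\NN_z\Bigl[\la X_{1-s},h_s\ra\,
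\e^{-\la X_{1-s},\,G_s(\cdot+2K\sqrt s)\ra}\Bigr]\\
&\quad=\int\dd y\,h_s(y)\,\mathsf E_y\Bigl[\one_J(W_{1-s})
\exp\Bigl(-(1+\beta)\int_0^{1-s}G_{s+u}(W_u+2K\sqrt s)^\beta\dd u\Bigr)\Bigr].
\end{align*}
The function $G$ is Lipschitz continuous. So removing the shift $2K\sqrt s$ changes
the exponent by at most
\[
C\int_s^1u^{-1}\bigl(K\sqrt{s/u}\,\bigr)^\beta\dd u\le CK^\beta .
\]
Rescaling, with $\tau:=\log(1/s)$, we obtain
\[
\NN_0\bigl(O_s,\,-\rr(X_1)\in J\bigr)\ge
c\,\e^{\tau/\beta}\int h(y)\,\e^{-\tau\cH_{q_G}}\one_J(y)\,\dd y .
\]
By Lemma~\ref{L.ext}, $\e^{y^2/2}h\in L^2(\gamma)$. By Lemma~\ref{L.eig} and the
spectral theorem, the right-hand side converges as $s\downarrow0$ to
$c_0\int_JG'(y)\,\dd y$, where $c_0>0$ does not depend on $J$.

On $O_s$ we have $\dim(\Gamma(X_1)\cap\{x_1\ge\rr(X_1)-K\sqrt s\})\ge a$. The
latter events decrease to $\{X_1\in\cT\}$ as $s\downarrow0$. Consequently
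\begin{equation}\label{cond}
\QQ\bigl(\cT\mid\rr(\cX)\bigr)\ge c_0\quad\text{almost surely}.
\end{equation}

Now work under $\PP_\mu$. Condition on $\mathcal F_{1-s}$ and on the starting
points and $\rr$-values of all clusters of age $s$. These $\rr$-values are almost
surely distinct. If the cluster with the largest value lies in $\cT$, then so does
$X_1$. The set $\cT$ is invariant under all $T_{x,r}$, so \eqref{cond} gives
\[
\PP_\mu(X_1\in\cT\mid\mathcal F_{1-s})\ge
c_0\,\PP_\mu(X_1\ne0\mid\mathcal F_{1-s}).
\]
Almost surely $X$ does not jump at time $1$. Letting $s\downarrow0$, martingale
convergence gives $\one_{\{X_1\in\cT\}}\ge c_0\one_{\{X_1\ne0\}}$. This proves the
first claim, and the second follows from \eqref{QP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The bounds on $D$ are in Lemma~\ref{L.eig}. By Proposition~\ref{P.low} and
Lemma~\ref{L.01}, $\dim\partial S\ge D$ almost surely on $\{X_1\ne0\}$. The
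Hausdorff dimension never exceeds the lower Minkowski dimension. So
Proposition~\ref{P.mink} gives equality for both notions.

Apply Lemma~\ref{L.01} to the interior of the support, which is allowed by
Lemma~\ref{L.cov}. It shows that the support of a cluster almost surely has
interior points. Every point of $S$ lies in the support of a cluster of age $1/n$.
By \eqref{diam}, $S$ is therefore the closure of its interior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(c)]
The upper bound follows from Proposition~\ref{P.up}, applied to rational indices
decreasing to $\eta$.

Let $\eta>\lo$. Apply Proposition~\ref{P.low} and Lemma~\ref{L.01} to all rational
$a\in(0,(1+\beta)(\eta-\lo))$, and then Lemma~\ref{L.gap} and its mirror image.
Almost surely, every neighborhood of an endpoint of a component of
$\R\setminus S$ meets $\{x\in\partial S:H(x)=\eta\}$ in a set of dimension at least
$(1+\beta)(\eta-\lo)$. An open set that meets $\partial S$ contains such an
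endpoint. This proves the claim for $\eta>\lo$.

It remains to show that the index $\lo$ is attained in every $U$. The sets
\[
\Bigl\{x\in\partial S:\ \sup_{B(x,r)}X_1>r^{\lo+1/n}\text{ for some }r<1/n\Bigr\},
\qquad n\ge1,
\]
are relatively open in the compact set $\partial S$. They are almost surely dense
in it, by what we have just proved for rational $\eta>\lo$. By Baire's theorem
their intersection is dense as well. On this intersection $H\le\lo$, and hence
$H=\lo$ by part (a).
\end{proof}

\end{document}
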